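\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\llg}{\langle\hskip -1.5pt\langle}
\newcommand{\rrg}{\rangle\hskip -1.5pt\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\title{The Exact Ring of Hurwitz Integrality\\ of the Sigma Function for a Plane Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\sigma(u)\) be the sigma function of the general \((e,q)\)-curve, with coefficients \(\mu_j\), and let \(\mu_h\) (\(h\in H\)) be the coefficients of the monomials \(x^{\mathrm{odd}}y^{\mathrm{odd}}\). \^Onishi proved that \(\sigma(u)\) is Hurwitz integral once all \(\mu_h/2\) are adjoined to \(\Z[\mu]\), and that \(\sigma(u)^2\) is Hurwitz integral over \(\Z[\mu]\). We give the optimal form of both statements for every \((e,q)\). The smallest \(\Z[\mu]\)-algebra over which \(\sigma(u)\) is Hurwitz integral is generated by the \({\mu_h}^2/4\) and the \(\mu_{h_1}\cdots\mu_{h_k}/2^{k-1}\), where \(k=2\) if \(e=2\) and \(k\) is arbitrary if \(e\geq3\). The Hurwitz coefficients of \(\sigma(u)^2\) generate the ideal \((2^{|H|})\) if \(e=2\), and \((2^{\min(|H|,2)})\) if \(e\geq3\). The \((4,5)\)-curve serves as a running example.
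\end{abstract}

\noindent{\large\bf Introduction}
\medskip

{\bf 1}. The sigma function of an \((e,q)\)-curve, in the sense of Buchstaber, Enolskii and Leykin \cite{BEL}, has Taylor coefficients that are polynomials over \(\mathbb{Q}\) in the coefficients \(\mu_j\) of the curve \cite{N1}. \^Onishi \cite{O} bounded their denominators. He showed that \(\sigma(u)^2\) is Hurwitz integral over \(\Z[\mu]\), and that \(\sigma(u)\) is Hurwitz integral over the ring \(\Z[\mu']\) obtained by halving the coefficients of the monomials \(x^{\mathrm{odd}}y^{\mathrm{odd}}\). Ayano \cite{A} extended this to telescopic curves. For plane curves his sharpest result coincides with that of \cite{O}.

The ring \(\Z[\mu']\) turns out to be too large for every \((e,q)\). We determine the \(\Z[\mu]\)-algebra that the Hurwitz coefficients of \(\sigma(u)\) actually generate, and also the ideal generated by those of \(\sigma(u)^2\). Both answers separate the hyperelliptic curves from the others. They give a necessary and sufficient condition for Hurwitz integrality over any subring of \(\mathbb{C}\) that contains the coefficients of the curve. For telescopic curves that are not plane we obtain only an upper bound (Remark \ref{telescopic}).

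{\bf 2}. For the curves \(y^2=x^{2g+1}+\cdots\) of genus one and two with no term linear in \(y\), integrality is known over proper subrings of \(\Z[\mu]\). Ayano and Buchstaber \cite{AB} treat genus two. Kornev \cite{K} shows that the minimal ring for the Weierstrass function is \(\Z[g_2/2,6g_3]\), confirming a prediction of Bunkova \cite{B}. The denominators studied here do not occur for those curves. We work with algebras over \(\Z[\mu]\) because the sigma function of \cite{O} depends on a choice of Klein's fundamental \(2\)-form, and the \(\Z[\mu]\)-algebra generated by its coefficients does not.

{\bf 3}. As in \cite{O}, the starting point is Nakayashiki's expression of \(\sigma(u)\) as a tau function \cite{N2}. Several other ingredients have precedents. The term of lowest degree in Lemma \ref{lowest} is known; see \cite{N3}. The congruence used for Proposition \ref{factor} is a form of the St\"ohr--Voloch formula for the Cartier operator \cite{SV}. Congruence (\ref{frob}) also follows from Frobenius' description of the characters of the alternating groups \cite[\S2.5]{JK}. Hankel determinants as local models for complex hyperelliptic theta divisors are discussed in \cite{BD}; we need a version over \(\Z[\mu]\) and prove it. The Pfaffian identity in the proof of Lemma \ref{hankel} is known from the quantum Hall effect \cite{CGT}.

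{\bf 4}. Section \ref{statement} states the result, and Sections \ref{schur} and \ref{det} set up the tools. Sections \ref{modtwo} and \ref{hyper} bound the denominators. Section \ref{character} finds a character value of a symmetric group that is congruent to \(2\) modulo \(4\). Section \ref{last} uses it to show that the bounds are attained.

\tableofcontents

\section{Statement of the main theorem}\label{statement}

Fix coprime integers \(2\leq e<q\), put \(g=(e-1)(q-1)/2\), and consider the curve \(f(x,y)=0\), where
\[
f(x,y)=y^e-x^q+\sum_{i,j\geq0,\ ie+jq<eq}\pm\,\mu_{eq-ie-jq}\,x^iy^j .
\]
The sign is \(-\) for \(j=0\) and \(+\) otherwise. The \(\mu_j\) are indeterminates, and we grade \(A=\Z[\mu]\) by giving \(\mu_j\) the weight \(j\).

Let \(\Gamma=\{ae+bq\mid a,b\geq0\}\), let \(W\) be the set of its \(g\) gaps, and put \(F=2g-1=eq-e-q\). An integer \(n\) lies in \(\Gamma\) if and only if \(F-n\) does not. An element of \(\Gamma\) smaller than \(eq\) has only one expression \(ae+bq\). The forms
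\[
\omega_{F-ae-bq}=-\frac{x^ay^b\,dx}{f_y(x,y)}\qquad(a,b\geq0,\ ae+bq<F)
\]
are a basis \((\omega_w)_{w\in W}\) of the forms of the first kind. We write \(\sigma(u)\), \(u=(u_w)_{w\in W}\), for the sigma function of \cite{O} attached to this basis. Everything we use about it is stated in Theorem \ref{input}.

\begin{definition}
Let \(\rho\) be a partition with parts in \(W\), in which \(w\) occurs \(n_w\) times. Put \(u^{[\rho]}=\prod_w{u_w}^{n_w}/n_w!\). The \emph{Hurwitz coefficients} of a series \(\sum_\rho c_\rho u^{[\rho]}\) are the \(c_\rho\). If they lie in a ring \(B\), the series is \emph{Hurwitz integral} over \(B\). These series form a ring \(B\llg u\rrg\).
\end{definition}

\begin{definition}\label{defR}
Put
\[
\Gamma_0=\{s\in\Gamma\mid s<g\},\qquad H=\{F-2s\mid s\in\Gamma_0\}\subset W,\qquad m=|H|\geq1 .
\]
The \(\mu_h\) with \(h\in H\) are exactly the coefficients of the monomials \(x^{2a+1}y^{2b+1}\) in \(f\). Let \(\nu_h=\mu_h/2\) and \(A'=A[\nu_h\mid h\in H]\); this is the ring \(\Z[\mu']\) of \cite{O}. For \(K\subset H\) write \(\mu_K\), \(\nu_K\), \(u_K\) for the products over \(h\in K\). Finally put
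\[
\mathscr{K}=\begin{cases}\{K\subset H\mid |K|=2\}&(e=2),\\ \{K\subset H\mid |K|\geq2\}&(e\geq3),\end{cases}
\qquad
R=A\big[\,{\nu_h}^2\ (h\in H),\ \ 2\nu_K\ (K\in\mathscr{K})\,\big].
\]
\end{definition}

\begin{theorem}\label{main}
For every \((e,q)\) the following hold.
\begin{enumerate}
\item[\rm(1)] The \(A\)-algebra generated by the Hurwitz coefficients of \(\sigma(u)\) is equal to \(R\).
\item[\rm(2)] The ideal of \(A\) generated by the Hurwitz coefficients of \(\sigma(u)^2\) is equal to \(2^mA\) if \(e=2\), and to \(2^{\min(m,2)}A\) if \(e\geq3\).
\end{enumerate}
\end{theorem}

Specializing (1) gives the following criterion.

\begin{corollary}
Let the \(\mu_j\) take values in a subring \(B\) of \(\mathbb{C}\). Then \(\sigma(u)\in B\llg u\rrg\) if and only if \({\mu_h}^2\in4B\) for all \(h\in H\) and \(\mu_K\in2^{|K|-1}B\) for all \(K\in\mathscr{K}\).
\end{corollary}

\begin{remark}
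No \(\nu_K\) with \(K\neq\emptyset\) lies in \(R\). In particular \(R\) contains none of the elements \(\mu_h/2\) adjoined in \cite{O}, and \(R\neq A'\) for every \((e,q)\).
\end{remark}

\begin{example}
For \((e,q)=(3,4)\) we have \(R=A[{\mu_5}^2/4]\), in agreement with the terms listed in \cite{O}. For \((4,5)\) we have \(H=\{1,3,11\}\) and
\[
R=A\Big[\frac{{\mu_1}^2}4,\frac{{\mu_3}^2}4,\frac{{\mu_{11}}^2}4,
\frac{\mu_1\mu_3}2,\frac{\mu_1\mu_{11}}2,\frac{\mu_3\mu_{11}}2,\frac{\mu_1\mu_3\mu_{11}}4\Big].
\]
For \((2,11)\) the set \(H=\{1,5,9\}\) again has three elements, but \(\mu_1\mu_5\mu_9/4\notin R\).
\end{example}

\section{Hurwitz series and Schur functions}\label{schur}

Congruences between series always refer to their Hurwitz coefficients, and \emph{degree} means total degree in \(u\). Write \(\partial_w=\partial/\partial u_w\). If \(\varphi\in B\llg u\rrg\) has no constant term, then \(\varphi^k/k!\in B\llg u\rrg\) for all \(k\), by differentiation and induction. Thus such series can be substituted into Hurwitz series, \(\exp\varphi\) and \(1+\varphi\) are units of \(B\llg u\rrg\), and
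\begin{equation}\label{square}
\varphi^2\in2B\llg u\rrg .
\end{equation}

For the following standard facts see \cite[Ch.~I]{M}. Set \(u_j=0\) for \(j\notin W\), and define \(p_n\) by \(\exp(\sum u_jz^j)=\sum p_n(u)z^n\). The Schur function of a partition \(\kappa\) is
\[
s_\kappa(u)=\det\big(p_{\kappa_i-i+j}(u)\big)=\sum_{|\rho|=|\kappa|}\chi^\kappa(\rho)\,u^{[\rho]}\in\Z\llg u\rrg,
\]
where \(\chi^\kappa\) is the irreducible character of the symmetric group. For the conjugate partition we have \(\chi^{\kappa'}=\mathrm{sgn}\cdot\chi^\kappa\).

We encode \(\kappa\) by the set \(\Delta(\kappa)=\{g-1+j-\kappa_j\mid j\geq1\}\). Then \(\Delta(\kappa')=\{F-n\mid n\notin\Delta(\kappa)\}\). A \emph{\(k\)-move} replaces an element \(n\in\Delta(\kappa)\) by \(n+k\), provided \(n+k\notin\Delta(\kappa)\). The Murnaghan--Nakayama rule reads
\begin{equation}\label{MN}
\chi^\kappa\big((k)\cup\rho\big)=\sum\pm\,\chi^{\tilde\kappa}(\rho),
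\end{equation}
where \(\tilde\kappa\) runs over the results of the \(k\)-moves and the signs do not depend on \(\rho\).

\begin{lemma}\label{split}
Let \(2j\in W\), so that also \(j\in W\). Let \(\varphi\) be a polynomial over \(\Z\) in Schur functions and in variables \(u_w\) with \(w\) odd. Then, for every \(\rho\), the Hurwitz coefficients of \(\varphi\) at \(\rho\cup(2j)\) and at \(\rho\cup(j,j)\) are congruent modulo \(2\).
\end{lemma}

\begin{proof}
Modulo \(2\), the operator \({\partial_j}^2-\partial_{2j}\) is a derivation. It kills every \(p_n\) and every \(u_w\) with \(w\) odd. Hence it kills \(\varphi\).
\end{proof}

Let \(\lambda\) be the partition with \(\Delta(\lambda)=\Gamma\), and put \(S=s_\lambda(u)\). The partition \(\lambda\) is self-conjugate, with Frobenius coordinates \(g-1-s\) (\(s\in\Gamma_0\)). So it has \(m\) diagonal boxes, their hook lengths form the set \(H\), and \(|\lambda|=\sum_{h\in H}h\).

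\begin{lemma}\label{lowest}
If \(\kappa\supset\lambda\), then \(s_\kappa\) has no terms of degree less than \(m\). The part of \(S\) of degree \(m\) is
\[
\pm\det\big(u_{F-s-s'}\big)_{s,s'\in\Gamma_0}.
\]
The monomial \(u_H\) has coefficient \(\pm1\) in \(S\), and \({u_H}^2\) has coefficient \(1\) in \(S^2\).
\end{lemma}

\begin{proof}
The first two assertions follow from Giambelli's formula, since the hook function \(s_{(a|b)}\) has no constant term and has linear term \((-1)^bu_{a+b+1}\). For a permutation \(\pi\) of \(\Gamma_0\) we have
\[
\sum_s(s+\pi s)^2=\sum_s(2s)^2-\sum_s(s-\pi s)^2 .
\]
Hence only the identity permutation contributes to \(u_H\) in the determinant, or to \({u_H}^2\) in its square.
\end{proof}

\begin{example}\label{ex45}
For the \((4,5)\)-curve, \(\Gamma_0=\{0,4,5\}\) and \(\lambda=(6,3,3,1,1,1)\). The cubic part of \(S\) is, up to sign,
\[
\begin{vmatrix}u_{11}&u_7&u_6\\u_7&u_3&u_2\\u_6&u_2&u_1\end{vmatrix}
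=u_1u_3u_{11}+2u_2u_6u_7-u_1{u_7}^2-u_3{u_6}^2-u_{11}{u_2}^2 .
\]
\end{example}

\section{The determinantal expression and its exponential factor}\label{det}

Let \(t\) be the arithmetic local parameter at infinity of \cite{O}. It is shown there that
\[
x\in t^{-e}(1+tA[[t]]),\qquad y\in t^{-q}(1+tA[[t]]),\qquad
\omega_w=\sum_{j\geq w}b_{wj}t^{j-1}dt
\]
with \(b_{wj}\in A\) and \(b_{ww}=1\), and that Klein's fundamental \(2\)-form can be chosen with an expansion
\[
\Big(\frac1{(t_1-t_2)^2}+\sum_{i,j\geq1}\xi_{ij}{t_1}^{i-1}{t_2}^{j-1}\Big)dt_1dt_2,\qquad \xi_{ij}=\xi_{ji}\in A .
\]
Here \(b_{wj}\) has weight \(j-w\) and \(\xi_{ij}\) has weight \(i+j\). The function \(\sigma\) is defined by any such choice. Write
\[
\omega_F=t^{2g-2}E(t)\,dt,\qquad \frac{E'}{2E}=\sum_{j\geq1}c_jt^{j-1}.
\]
Define linear forms \(U_j\) (\(j\in W\)) in \(u\), with coefficients in \(A\), by the unitriangular system \(u_w=\sum_{j\in W}b_{wj}U_j\).

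Let \(\varphi_1,\varphi_2,\dots\) be the monomials \(x^ay^b\) with \(b<e\), listed by increasing pole order. For \(\Delta(\kappa)=\{k_1<k_2<\cdots\}\) and large \(n\) put
\[
a_\kappa=\det\big(\text{coefficient of \(t^{-k_i}\) in \(\varphi_j\)}\big)_{1\leq i,j\leq n}\in A .
\]
This does not depend on \(n\) and has weight \(|\kappa|-|\lambda|\). Moreover \(a_\lambda=1\), and \(a_\kappa=0\) unless \(\kappa\supset\lambda\). The series
\[
T=\sum_\kappa a_\kappa\,s_\kappa(U)\in A\llg u\rrg
\]
is the Cauchy--Binet expansion of the infinite determinant used in \cite{O}.

\begin{theorem}[Nakayashiki \cite{N1,N2}; see \cite{O} for the parameter \(t\)]\label{input}
The function \(\sigma\) is even or odd, and
\[
\sigma(u)=\exp\Big(\sum_{j\in W}c_jU_j-\frac12\sum_{i,j\in W}\xi_{ij}U_iU_j\Big)\cdot T .
\]
Its Hurwitz coefficient at \(\rho\) is homogeneous of weight \(|\rho|-|\lambda|\).
\end{theorem}

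The terms of \(\sigma\) with coefficients of weight \(0\) make up \(S\). So \(u_H\) has coefficient \(\pm1\) in \(\sigma\), and
\begin{equation}\label{parity}
\sigma(-u)=(-1)^m\sigma(u).
\end{equation}

\begin{proposition}\label{factor}
We have
\[
\sigma=\exp\Big(\sum_{h\in H}\nu_hu_h\Big)\,\tau,\qquad\tau=VT,
\]
where \(V\in A\llg u\rrg\) has constant term \(1\) and \(V|_{\mu=0}=1\). In particular \(\tau\in A\llg u\rrg\), it has no terms of degree less than \(m\), and its coefficient at \(u_H\) is \(\pm1\).
\end{proposition}

\begin{proof}
Put \(\Omega=t^{2g-2}E\), so that \(x'=-f_y\Omega\) and \(y'=f_x\Omega\). Modulo \(2\), all of \(x''\), \(y''\), \(f_{xx}\), \(f_{yy}\) vanish. Differentiating therefore gives
\[
f_y\,(\Omega'+f_{xy}\Omega^2)\equiv f_x\,(\Omega'+f_{xy}\Omega^2)\equiv0\pmod2 .
\]
As series in \(t\), the functions \(f_y\) and \(f_x\) have leading coefficients \(e\) and \(-q\), and one of these is odd. Hence
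\[
\frac{E'}E\,dt\equiv f_{xy}\,\omega_F\equiv\sum_{h\in H}\mu_h\omega_h\pmod 2 .
\]
Thus \(c_j-\sum_h\nu_hb_{hj}\in A\), and the linear form \(\sum c_jU_j-\sum\nu_hu_h\) has coefficients in \(A\). The quadratic form in Theorem \ref{input} lies in \(A\llg u\rrg\) because \(\xi_{ij}=\xi_{ji}\). Both forms vanish at \(\mu=0\). This gives \(V\), and Lemma \ref{lowest} gives the rest.
\end{proof}

\section{The expansion modulo 2}\label{modtwo}

We regard \(A'\) as the polynomial ring in the \(\nu_h\) over \(A_0=\Z[\mu_j\mid j\notin H]\). Write
\[
\tau=\tau_0+\sum_{h\in H}\mu_h\tau_h+(\text{terms at least quadratic in the \(\mu_h\)}),\qquad \tau_0,\tau_h\in A_0\llg u\rrg .
\]
For any series \(\varphi\), let \(\varphi^+\) be the sum of its terms of degree congruent to \(m\) modulo \(2\), and let \(\varphi^-=\varphi-\varphi^+\). By (\ref{parity}), \(\sigma^-=0\).

The part of \(\sigma\) free of the \(\nu_h\) is \(\tau_0\), so \(\tau_0^-=0\). The coefficient of \(\nu_h\) in \(\sigma\) is \(u_h\tau_0+2\tau_h\). Taking its minus part, we find
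\begin{equation}\label{key}
u_h\tau_0=-2\tau_h^-\qquad(h\in H).
\end{equation}
At \(\mu=0\) this gives \(u_hS\equiv0\pmod2\). Now \(u_hu^{[\rho]}=(n_h+1)u^{[\rho\cup(h)]}\). So if \(u^{[\rho]}\) has an odd coefficient in \(S\), then \(\rho\) contains every \(h\in H\). Since \(|\rho|=\sum_{h\in H}h\), it follows that
\begin{equation}\label{frob}
S\equiv u_H\pmod2 .
\end{equation}

\begin{proposition}\label{upper}
We have
\[
\sigma\equiv\tau_0\prod_{h\in H}\cosh(\nu_hu_h)\pmod{2A'\llg u\rrg}.
\]
In particular \(\sigma\in R\llg u\rrg\) if \(e\geq3\).
\end{proposition}

\begin{proof}
Since \(\mu_h=2\nu_h\), we have \(\tau\equiv\tau_0\). For odd \(k\) we have \({u_h}^k/k!\equiv u_h\cdot{u_h}^{k-1}/(k-1)!\), so (\ref{key}) gives \(\sinh(\nu_hu_h)\,\tau_0\equiv0\). The congruence now follows from Proposition \ref{factor}. It shows that the Hurwitz coefficients of \(\sigma\) lie in \(A[{\nu_h}^2\mid h\in H]+2A'\). For \(e\geq3\) this ring is \(R\), because every monomial in the \(\nu_h\) is a square times some \(\nu_K\).
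\end{proof}

\begin{proposition}\label{four}
We have \(\sigma^2\in2^{\min(m,2)}A\llg u\rrg\).
\end{proposition}

\begin{proof}
Put \(G=\exp(\sum\mu_hu_h)\), a unit of \(A\llg u\rrg\). Then \(\sigma^2=G\tau^2\), and (\ref{square}) settles \(m=1\). Let \(m\geq2\). By (\ref{parity}), \(\tau(-u)=\pm G\tau(u)\), and so \((G-1)\tau\equiv0\pmod2\). Applying \(\partial_h\) for some \(h\in H\) gives \(\mu_hG\tau\equiv(G-1)\partial_h\tau\pmod2\). Squaring, we get
\[
{\mu_h}^2G^2\tau^2\equiv(G-1)^2(\partial_h\tau)^2\pmod4 .
\]
Neither \(G-1\) nor \(\partial_h\tau\) has a constant term, so the right side is divisible by \(4\). As \(\mu_h\) is not a zero divisor modulo \(4\), the same holds for \(\tau^2\).
\end{proof}

\begin{remark}\label{telescopic}
Ayano \cite{A} treats telescopic curves through the analogue of Theorem \ref{input}, in which \(2c_j\in A\), and halves a set \(\mathfrak{S}\) of coefficients such that \(c_j\in A[\alpha/2\mid\alpha\in\mathfrak{S}]\). For any such set, \(2c_j\) lies in the ideal generated by \(2\) and \(\mathfrak{S}\). Hence \(\sigma=\exp(\sum_{\alpha\in\mathfrak{S}}\frac\alpha2L_\alpha)\,\tau\) with linear forms \(L_\alpha\) over \(A\) and \(\tau\in A\llg u\rrg\). The proofs of (\ref{key}) and Proposition \ref{upper} apply with \(L_\alpha|_{\mathfrak{S}=0}\) in place of \(u_h\). So it suffices to adjoin the elements \(\alpha^2/4\) and \(\alpha_1\cdots\alpha_k/2^{k-1}\), with \(\alpha,\alpha_i\in\mathfrak{S}\). We do not claim that this is optimal for curves that are not plane.
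\end{remark}

\section{The hyperelliptic case}\label{hyper}

For \(e=2\) there is more divisibility, and it comes from the Hankel determinant
\[
D(v)=\det(v_{i+j})_{0\leq i,j<m}
\]
in indeterminates \(v_0,\dots,v_{2m-2}\). Note that \(D\) is invariant under the reflection \(v_j\leftrightarrow v_{2m-2-j}\).

\begin{lemma}\label{hankel}
The following hold in \(\Z\llg v\rrg\).
\begin{enumerate}
\item[\rm(1)] \(D\equiv v_0v_2\cdots v_{2m-2}\pmod2\).
\item[\rm(2)] If \(M\) is a monomial of degree \(k\) in \(v_0,v_2,\dots,v_{2m-2}\), then \(2^{\lceil k/2\rceil}\) divides \(MD\).
\item[\rm(3)] If \(0\leq a<b<m\) and \(2a<m\), then
\[
\tfrac12v_{2a}v_{2b}D\equiv D\cdot\tfrac12\sum_{2a<i<2b}v_iv_{2a+2b-i}\pmod2 .
\]
\item[\rm(4)] \(2^m\) divides \(D^2\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A permutation and its inverse contribute equal terms to \(D\). The term of an involution other than the identity contains a square, so it is even by (\ref{square}).

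(2) Let \(r<m\) be even and set \(v_j=0\) for \(j>2m-2\). Define a derivation \(\delta\) by
\[
\delta v_n=\tfrac12\sum_{i+j=n+r}v_iv_j-\sum_{i=0}^rv_iv_{n+r-i}\qquad(0\leq n\leq2m-2).
\]
The right side lies in \(\Z\llg v\rrg\), so \(\delta\) preserves this ring. We claim that
\begin{equation}\label{ward}
2\,\delta D=-(r+1)\,v_rD .
\end{equation}
For a Laurent series in \(z^{-1}\), let \((\ )_+\) be its polynomial part, \((\ )_-\) the rest, and \(\Res\) the coefficient of \(z^{-1}\). Put \(Y=\sum v_jz^{-j-1}\) and \(Z=z^{r+1}\). Then \(C=(v_{i+j})\) is the matrix of the form \(C(P,Q)=\Res(PQY)\) on polynomials of degree less than \(m\), and
\[
2\,\delta C(P,Q)=\Res\big(PQ\,(ZY^2-2(ZY)_+Y)\big).
\]
Define
\[
LP=Z(PY)_+-(ZY)_+P=(ZY)_-P-Z(PY)_- .
\]
The first expression shows that \(LP\) is a polynomial. The second shows that its degree is less than \(m\), and that the coefficient of \(z^i\) in \(Lz^i\) is \(-v_r\) for \(i\leq r\) and \(0\) otherwise. Apply the identity \(\alpha_+\beta+\alpha\beta_+=\alpha\beta+\alpha_+\beta_+-\alpha_-\beta_-\) to \(\alpha=PY\) and \(\beta=QY\). It yields
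\[
2\,\delta C(P,Q)=C(LP,Q)+C(P,LQ)+\sum_{i+j=r}C(P,z^i)\,C(z^j,Q).
\]
Therefore \(2\,\delta D/D=\tr(C^{-1}\,2\delta C)=2\tr L+(r+1)v_r=-(r+1)v_r\). This is (\ref{ward}).

For any monomial \(M\), (\ref{ward}) gives
\begin{equation}\label{parts}
(r+1)\,v_rMD=2\,\delta(M)D-2\,\delta(MD).
\end{equation}
Here \(r+1\) is odd. By reflection there is a similar identity for each even \(r\geq m\). If \(M\) has degree \(k-1\) in the variables with even suffix, then \(\delta M\) is a \(\Z\llg v\rrg\)-linear combination of such monomials of degree \(k-2\), and it is \(0\) if \(k=1\). So (2) follows by induction on \(k\).

(3) Take \(r=2a\) and \(M=v_{2b}\) in (\ref{parts}). By (2), \(MD\) is even. Since \(2b>r\), we have \(\delta v_{2b}=\frac12\sum_{2a<i<2b}v_iv_{2a+2b-i}\).

(4) Substitute \(v_j=\sum_{i=1}^{2m}\theta_i{z_i}^j\) in \(D^2\). The coefficient of \(\theta_1\cdots\theta_{2m}\) is a polynomial \(\Phi(z)\) whose coefficients are the Hurwitz coefficients of \(D^2\). For \(I\subset\{1,\dots,2m\}\) let \(d_I=\prod_{i<j\text{ in }I}(z_i-z_j)\), and let \(d\) be this product for the whole set. The Cauchy--Binet formula and Cauchy's determinant give
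\[
\Phi=\sum_{|I|=m}{d_I}^2{d_{I^c}}^2
=\pm\,d\sum_{|I|=m}\mathrm{sgn}(I,I^c)\det\Big(\frac1{z_i-z_j}\Big)_{i\in I,\,j\in I^c}.
\]
When the determinants are expanded, each perfect matching of \(\{1,\dots,2m\}\) occurs once for each of its \(2^m\) orientations, always with the same value. Thus \(\Phi=\pm2^m\,d\cdot\mathrm{Pf}\big(1/(z_i-z_j)\big)\in2^m\Z[z]\).
\end{proof}

\begin{proposition}\label{model}
Let \(e=2\). There are \(Y_0,\dots,Y_{2m-2}\in A\llg u\rrg\) without constant term, and a unit \(\varepsilon\) of \(A\llg u\rrg\), such that \(\tau=\varepsilon\,D(Y_0,\dots,Y_{2m-2})\).
\end{proposition}

\begin{proof}
Let \(J_n\) be the ideal of series involving only those \(u^{[\rho]}\) with \(|\rho|>n\). Put \(B_n=A\llg u\rrg/J_n\) and
\[
\psi=\exp\Big(\sum_{j\in W}U_jt^{-j}\Big)=\sum_kp_k(U)\,t^{-k}.
\]
Over \(B_n\), both \(\psi\) and \(\psi^{-1}\) are polynomials in \(t^{-1}\) of degree at most \(n\). They are congruent to \(1\) modulo the nilpotent ideal \(J_0/J_n\). Put
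\[
\mathscr{L}=B_n((t)),\quad\mathscr{L}_k=t^{-k}B_n[[t]],\quad\mathscr{P}=\bigoplus_jB_n\varphi_j,\quad
\mathscr{M}=\mathscr{L}/(\psi\mathscr{P}+\mathscr{L}_{g-1}).
\]
We compute the zeroth Fitting ideal of \(\mathscr{M}\) in two ways, for \(n>g\).

\emph{First presentation.} The pole order of \(\varphi_n\) is \(N=n+g-1\). We have \(\mathscr{L}=\mathscr{P}+\mathscr{L}_N\), and \(\mathscr{P}\cap\mathscr{L}_N\) is spanned by \(\varphi_1,\dots,\varphi_n\). Also \(\psi^{-1}\mathscr{L}_{g-1}=t^n\psi^{-1}\mathscr{L}_N\), where \(t^n\psi^{-1}\) is monic of degree \(n\) with nilpotent lower coefficients. Hence \(\mathscr{M}\) is isomorphic to the quotient of the free module \(B_n[[t]]/(t^n\psi^{-1})\), with basis \(t^{n-1},\dots,1\), by the elements \(t^N\varphi_1,\dots,t^N\varphi_n\).

By the bialternant formula, the determinant of \(t^{\kappa_1+n-1},\dots,t^{\kappa_n}\) in this basis is the Schur polynomial of \(\kappa\) in the roots of \(t^n\psi^{-1}\). The complete symmetric functions of these roots are the \(p_k(U)\), so that determinant is \(s_\kappa(U)\). By multilinearity, the presentation has determinant \(\sum a_\kappa s_\kappa(U)\), summed over the \(\kappa\) with at most \(n\) parts. In \(B_n\) this is \(T\).

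\emph{Second presentation.} Since \(e=2\), we have \(m=\lceil g/2\rceil\), and \(\mathscr{L}\) is free over \(B_n((x^{-1}))\) with basis \(1,y\). Comparing pole orders gives
\[
\mathscr{P}=B_n[x]\oplus B_n[x]\,y,\qquad
\mathscr{L}_{g-1}=x^{m-1}B_n[[x^{-1}]]\oplus x^{-m-1}B_n[[x^{-1}]]\,y .
\]
Let \(\eta\) be the endomorphism with \(\eta(1)=y\) and \(\eta(y)=0\). Every \(2\times2\) matrix over \(B_n((x^{-1}))\) splits, monomial by monomial, into three parts: a polynomial matrix, which preserves \(\mathscr{P}\); a combination of \(x^{-1}\eta,\dots,x^{-2m+1}\eta\); and a remainder, which preserves \(\mathscr{L}_{g-1}\).

It follows by induction on \(n\geq0\) that multiplication by \(\psi\) factors as
\[
\psi=G_-\,(1+Y\eta)\,G_+,\qquad Y=\sum_{j=0}^{2m-2}Y_jx^{-j-1},
\]
where \(G_+\) preserves \(\mathscr{P}\), \(G_-\) preserves \(\mathscr{L}_{g-1}\), and all three factors are congruent to \(1\) modulo \(J_0\). Indeed, lift a factorization from \(B_{n-1}\) to \(B_n\), split the error in the above way, and add its three parts to the respective factors. This works because \(J_0J_{n-1}\subset J_n\). The resulting \(Y_j\) are compatible as \(n\) varies, so they define elements of \(J_0\subset A\llg u\rrg\).

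By nilpotence, \(G_+\mathscr{P}=\mathscr{P}\) and \(G_-\mathscr{L}_{g-1}=\mathscr{L}_{g-1}\). So \(\mathscr{M}\) is isomorphic to the quotient of \(\mathscr{L}/\mathscr{L}_{g-1}\) by the elements \(x^iy\) and \(x^i+x^iYy\) with \(i\geq0\). Dividing by all the \(x^iy\), and by the \(x^i+x^iYy\) with \(i\geq m\), leaves the free module on \(x^{-1}y,\dots,x^{-m}y\). The remaining relations are \(\sum_{j<m}Y_{i+j}x^{-j-1}y\) for \(0\leq i<m\). This presentation has determinant \(D(Y)=D(Y_0,\dots,Y_{2m-2})\).

We conclude that \(\tau\equiv\varepsilon_nD(Y)\pmod{J_n}\) for some \(\varepsilon_n\in A\llg u\rrg\). In particular \(D(Y)\neq0\). The graded ring associated with the filtration \((J_n)\) is a domain, so the \(\varepsilon_n\) converge to some \(\varepsilon\) with \(\tau=\varepsilon D(Y)\). Now \(D(Y)\) has no terms of degree less than \(m\), and \(u_H\) has coefficient \(\pm1\) in \(\tau\). Hence \(\varepsilon(0)=\pm1\).
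\end{proof}

\begin{proposition}\label{upperhyp}
If \(e=2\), then \(\sigma\in R\llg u\rrg\) and \(\sigma^2\in2^mA\llg u\rrg\).
\end{proposition}

\begin{proof}
The second assertion follows from Proposition \ref{model} and Lemma \ref{hankel}(4). For the first, consider the ideals
\[
\mathfrak{a}=(Y_0,Y_2,\dots,Y_{2m-2}),\qquad\mathfrak{b}=(2,\ \mu_h\mid h\in H)
\]
of \(A\llg u\rrg\). We first show that \(u_h\in\mathfrak{a}+\mathfrak{b}\) for \(h\in H\).

Work modulo \(\mathfrak{b}\). There \(\tau=\varepsilon Y_0Y_2\cdots Y_{2m-2}\) by Lemma \ref{hankel}(1), and so \(u_hY_0Y_2\cdots Y_{2m-2}=0\) by (\ref{key}). The coefficient of \(u_H\) in \(Y_0Y_2\cdots Y_{2m-2}\) is \(1\). This coefficient is the permanent, and hence the determinant, of the matrix \((\partial_kY_{2i})_{k\in H,\,0\leq i<m}\) at \(u=0\). So the matrix is invertible, and there are derivations \(\delta_i\) such that \(\delta_iY_{2j}\) is \(1\) for \(i=j\) and \(0\) otherwise. Applying all the \(\delta_i\) in turn to \(u_hY_0Y_2\cdots Y_{2m-2}=0\) gives \(u_h\in\mathfrak{a}\) modulo \(\mathfrak{b}\), as required.

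For \(K\subset H\), Lemma \ref{hankel}(2) now gives
\[
u_K\tau\in(\mathfrak{a}+\mathfrak{b})^{|K|}D(Y)\subset\sum_{k=0}^{|K|}2^{\lceil k/2\rceil}\,\mathfrak{b}^{|K|-k}.
\]
The product of \(2^{\lceil k/2\rceil}\) with \(k\) of the \(\nu_h\) lies in \(R\), as we see by grouping them in pairs. The product of a single \(\nu_h\) with a generator of \(\mathfrak{b}\) also lies in \(R\). Therefore \(\nu_Ku_K\tau\in R\llg u\rrg\).

By Proposition \ref{factor}, \(\sigma\) is the sum of the series \(\tau\prod_h(\nu_hu_h)^{n_h}/n_h!\). Let \(K\) be the set of \(h\) with \(n_h\) odd. Multiplied by the odd integer \(\prod_{h\in K}n_h\), this series becomes \(\nu_Ku_K\tau\) times a Hurwitz series over \(\Z[{\nu_h}^2\mid h\in H]\). So each Hurwitz coefficient of \(\sigma\) has an odd multiple in \(R\). A power of \(2\) times the same coefficient lies in \(A\subset R\). Hence the coefficient lies in \(R\).
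\end{proof}

\section{A character value modulo 4}\label{character}

We now show that the divisibility in Lemma \ref{hankel}(2) has no counterpart for \(e\geq3\).

\begin{proposition}\label{value}
Let \(e\geq3\) and \(m\geq3\). There is a partition \(\rho\) with parts in \(W\) such that
\begin{enumerate}
\item[\rm(a)] \(\chi^\lambda(\rho)\equiv2\pmod4\);
\item[\rm(b)] each \(h\in H\) occurs in \(\rho\) an even number of times;
\item[\rm(c)] \(\rho\) has an even part, and a further part not in \(H\).
\end{enumerate}
Consequently the Hurwitz coefficient of \(u_HS\) at \(\rho\cup H\) is congruent to \(2\) modulo \(4\).
\end{proposition}

\begin{proof}
The last assertion follows from (a) and (b), since that coefficient is \(\chi^\lambda(\rho)\prod_{h\in H}(n_h+1)\).

\smallskip\noindent
\emph{The case \(e\geq4\).} Identify \(ae+bq<eq\) with the lattice point \((a,b)\). Then \(\Gamma_0\) consists of rows \(\{(a,b)\mid0\leq a<l_b\}\) for \(0\leq b\leq r\), with \(l_0>\cdots>l_r\geq1\). The inequality \((e-3)(q-1)\geq4\) says that \(q<g\), so \(r\geq1\).

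Let \(\mathscr{Z}\) be the following cycle through all points of \(\Gamma_0\). It runs along row \(0\) from \((0,0)\) to \((l_0-1,0)\). For \(b=1,\dots,r-1\) in turn, it runs from \((1,b)\) to \((l_b-1,b)\). It then runs backwards along row \(r\) from \((l_r-1,r)\) to \((0,r)\), and returns down the column \(a=0\). Label each edge by the sum of its ends. The labels are
\[
\begin{aligned}
&(2a+1,\,2b)&&\text{for \(b\in\{0,r\}\), \(0\leq a\leq l_b-2\)},\\
&(2a+1,\,2b)&&\text{for \(0<b<r\), \(1\leq a\leq l_b-2\)},\\
&(0,\,2b+1),\ \ (k_b,\,2b+1)&&\text{for \(0\leq b<r\)},
\end{aligned}
\]
where \(k_b=l_b\) for \(b<r-1\), and \(k_{r-1}=l_{r-1}+l_r-2\geq1\). They are distinct, and none has both coordinates even. Let \(\rho\) have the \(m\) parts \(F-s\), where \(s\) runs over the labels. These parts are distinct gaps outside \(H\). They include \(F-e\) and \(F-q\), at least one of which is even. So (b) and (c) hold.

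We claim that \(\mathscr{Z}\) is the only multigraph on \(\Gamma_0\) with these labels in which every point has degree \(2\), a loop counting twice. Suppose that the edges meeting the rows below row \(b\) are known to be those of \(\mathscr{Z}\). They use up the labels with second coordinate less than \(2b\). If \(b<r\), the label \((0,2b+1)\) must join \((0,b)\) to \((0,b+1)\). Next take the labels \((2a+1,2b)\) in increasing order. When such a label is reached, the points to the left of \((a,b)\) already have two edges, and \((a,b)\) has one. So the label joins \((a,b)\) to \((a+1,b)\). Finally, if \(b<r\), the only point of row \(b\) that still lacks an edge is \((l_b-1,b)\), and this determines the edge labelled \((k_b,2b+1)\). The claim follows by induction on \(b\).

Each permutation \(\pi\) of \(\Gamma_0\) defines a multigraph of degree \(2\) with edges \(\{s,\pi s\}\). By the claim, only the two orientations of \(\mathscr{Z}\) contribute to \(u^{[\rho]}\) in the determinant of Lemma \ref{lowest}. They are distinct since \(m\geq3\), and they have the same sign. Thus \(\chi^\lambda(\rho)=\pm2\).

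\smallskip\noindent
\emph{The case \(e=3\).} Here the lowest part of \(S\) is a Hankel determinant, so we need terms of higher degree. We use (\ref{MN}). We have \(g=q-1\), \(F=2q-3\) and \(q\geq8\). The number \(c=q-3(m-1)\) is \(2\) or \(4\). Write \([\alpha,\beta,\gamma]\) for the union of the three progressions with difference \(3\) that start at \(\alpha,\beta,\gamma\). Then \(\Gamma=[0,q,F+3]\).

There are exactly two \((F-3)\)-moves from \(\Gamma\), namely \(0\mapsto F-3\) and \(3\mapsto F\). If the first gives \(\kappa\), the second gives \(\kappa'\). Hence there are signs \(\epsilon_1,\epsilon_2\) such that, for all \(\pi\),
\begin{equation}\label{two}
\chi^\lambda\big((F-3)\cup\pi\big)=(\epsilon_1+\epsilon_2\,\mathrm{sgn}\,\pi)\,\chi^\kappa(\pi).
\end{equation}

Put \(\Delta_i=[3i,\,q+3,\,F-3i]\). The only \((q-3)\)-move from \(\Delta(\kappa)\) is \(q\mapsto F\), and it gives \(\Delta_1\). For \(1\leq i\leq m-2\), let \(k_i=F-6i-3\), which is a positive even gap. We add \(k_i\) to each of the three progressions of \(\Delta_i\).
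\begin{itemize}
\item From the first, only \(3i\) leaves \(\Delta_i\), and it goes to \(F-3i-3\).
\item The second goes to multiples of \(3\) larger than \(3i\), which lie in \(\Delta_i\).
\item The third goes to numbers congruent to \(q\) modulo \(3\) and at least \(4q-9i-9\). Since \(3i\leq q-5\), these are at least \(q+3\) and lie in \(\Delta_i\).
\end{itemize}
So there is exactly one \(k_i\)-move from \(\Delta_i\), and it gives \(\Delta_{i+1}\). Finally, \(\Delta_{m-1}\) is the set \(\{n\geq g\}\) with \(q\) replaced by \(q-c\). Exactly one \(c\)-move leads from it to the empty partition. Therefore
\[
\chi^\kappa(\pi_1)=\pm1\qquad\text{for}\quad\pi_1=(q-3,\,k_1,\dots,k_{m-2},\,c).
\]

Let \(\pi_2\) arise from \(\pi_1\) by splitting the last part into \(c/2,\,c/2\). By Lemma \ref{split}, \(\chi^\kappa(\pi_2)\) is odd too. As \(\pi_1\) and \(\pi_2\) have opposite signs, (\ref{two}) shows that one of the partitions \(\rho=(F-3)\cup\pi_i\) satisfies (a). The elements of \(H\) are odd and congruent to \(2q\) modulo \(3\). So neither \(F-3\) nor any part of \(\pi_1\) lies in \(H\), and (b) holds. The parts \(F-3\) and \(q-3\) give (c).
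\end{proof}

\begin{example}
For the \((4,5)\)-curve the proof gives \(\rho=(7,6,2)\), which is the term \(2u_2u_6u_7\) in Example \ref{ex45}. For the \((3,8)\)-curve it gives \(\rho=(10,5,4,1,1)\).
\end{example}

\section{Completion of the proof}\label{last}

\noindent\emph{Proof of Theorem \ref{main}{\rm(2)}.}
By Propositions \ref{four} and \ref{upperhyp}, the Hurwitz coefficients of \(\sigma^2\) lie in the stated ideal. Those of weight \(0\) are the Hurwitz coefficients of \(S^2\), and by Lemma \ref{lowest} one of them is \(2^m\). This settles the cases \(e=2\) and \(m\leq2\).

In the remaining case, use (\ref{frob}) to write \(S=u_H+2S_1\). By (\ref{square}),
\[
S^2=2u_HS-{u_H}^2+4{S_1}^2\equiv2u_HS\pmod8 .
\]
By Proposition \ref{value}, some Hurwitz coefficient of \(S^2\) is congruent to \(4\) modulo \(8\). Together with \(2^m\) it generates \(4\Z\). \qed

\medskip
We turn to (1). Call the elements \({\nu_h}^2\) and \(2\nu_K\) of Definition \ref{defR} the \emph{generators}. For each generator \(\gamma\) we define an additive map \(\pi_\gamma:R\to\mathbb{F}_2\). Write an element of \(R\) as a polynomial over \(\Z\) in the \(\nu_h\) and the \(\mu_j\) with \(j\notin H\). For \(\gamma={\nu_h}^2\), take the coefficient of \({\nu_h}^2\) modulo \(2\). For \(\gamma=2\nu_K\), take half the coefficient of \(\nu_K\), modulo \(2\).

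The ring \(R\) is spanned by products of generators and of the \(\mu_j\), including those with \(j\in H\). The map \(\pi_\gamma\) has the value \(1\) on \(\gamma\). It vanishes on every other such product: if another product is an integer multiple of the monomial in question, then that integer is divisible by \(4\).

Apply \(\pi_\gamma\) to the Hurwitz coefficients of \(\sigma\), which lie in \(R\) by Propositions \ref{upper} and \ref{upperhyp}. This gives a series \(X_\gamma\in\Z\llg u\rrg/2\Z\llg u\rrg\).

\begin{lemma}\label{indep}
For each \(d\), the series \(X_\gamma\) attached to the generators of weight \(d\) are linearly independent over \(\mathbb{F}_2\).
\end{lemma}

\begin{proof}
We may set \(\mu_j=0\) for \(j\notin H\). Then \(\tau_0=S\) and \(\tau_h\in\Z\llg u\rrg\). At most one generator \({\nu_h}^2\) has weight \(d\). By Proposition \ref{upper} and (\ref{frob}), its series is \(\frac12{u_h}^2u_H\). This is non-zero and involves only variables with suffix in \(H\).

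Write \(X_K\) for the series of \(2\nu_K\). By Proposition \ref{factor} and (\ref{key}), the coefficient of \(\nu_K\) in \(\sigma\) is congruent modulo \(4\) to
\begin{equation}\label{modfour}
u_KS+2\sum_{k\in K}u_{K\setminus k}\,\tau_k
=(1-|K|)\,u_KS+2\sum_{k\in K}u_{K\setminus k}\,\tau_k^+ .
\end{equation}
The two terms on the right have opposite parities. For \(K=\{h,k\}\), the equation \(\sigma^-=0\) therefore gives \(u_h\tau_k^+\equiv u_k\tau_h^+\pmod2\). Also \(u_h\tau_k^-=u_k\tau_h^-\) by (\ref{key}). Hence
\[
\Psi_K=u_{K\setminus k}\,\tau_k\bmod2
\]
does not depend on the choice of \(k\in K\). Taking the plus part of (\ref{modfour}), we find that \(X_K=\frac12u_KS\) for \(|K|\) even, and \(X_K=u_{K\setminus k}\tau_k^+\) for \(|K|\) odd. In both cases
\[
X_K=\Psi_K^+ .
\]

\smallskip\noindent
\emph{The case \(e=2\) or \(m\leq2\).} Here \(\mathscr{K}\) consists of pairs, and \(\Gamma_0=\{0,e,\dots,(m-1)e\}\). With \(v_n=u_{F-ne}\), the part of \(S\) of degree \(m\) is \(\pm D(v)\). The pairs of weight \(d\) are \(K=\{F-2ae,\,F-2be\}\) with \(a<b\) and a fixed value of \(a+b\). The part of \(X_K\) of degree \(m+2\) is \(\frac12v_{2a}v_{2b}D\).

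By reflection we may assume \(a+b<m\). By Lemma \ref{hankel}(1) and (3), that part is then
\[
u_H\cdot\tfrac12\sum_{2a<i<2b}v_iv_{2a+2b-i}.
\]
It contains \(u_Hv_{2a+1}v_{2b-1}\), or \(\frac12u_H{v_{2a+1}}^2\) if \(b=a+1\). This term occurs neither for a pair with smaller \(b-a\) nor for \({\nu_h}^2\). Independence follows.

\smallskip\noindent
\emph{The case \(e\geq3\) and \(m\geq3\).} We first show that both \(\Psi_H^+\) and \(\Psi_H^-\) involve a variable with suffix outside \(H\). Differentiating \(\tau=V\sum a_\kappa s_\kappa(U)\) with respect to \(\mu_k\) at \(\mu=0\) gives
\[
\tau_k=\alpha S+\sum_{w\in W}\beta_w\,\partial_wS+\sum_\kappa n_\kappa s_\kappa(u),\qquad\alpha,\beta_w\in\Z\llg u\rrg,\quad n_\kappa\in\Z,
\]
where the last sum is finite. By (\ref{frob}) and since \(m\geq3\), multiplication by \(u_{H\setminus k}\) kills \(S\) and all \(\partial_wS\) modulo \(2\). Thus \(\Psi_H=u_{H\setminus k}\sum n_\kappa s_\kappa\). The elements of \(H\) are odd, so Lemma \ref{split} applies to \(\Psi_H\).

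By (\ref{key}), the part of \(\Psi_H\) of even degree is \(\frac12u_HS\). It contains \(u^{[\rho\cup H]}\), with \(\rho\) as in Proposition \ref{value}. Splitting an even part of \(\rho\) into halves gives a term of \(\Psi_H\) of odd degree. By property (c), both terms involve a variable with suffix outside \(H\).

Now suppose that \(X_K\) occurs in a linear relation among the series of weight \(d\), and multiply the relation by \(u_{H\setminus K}\). Any other \(K'\in\mathscr{K}\) of weight \(d\) contains some \(j\notin K\). Since \(\Psi_{K'}\) is a multiple of \(u_j\), the term \(X_{K'}\) is killed. The term of \({\nu_h}^2\), if present, still involves only suffixes in \(H\). But \(u_{H\setminus K}X_K\) is \(\Psi_H^+\) or \(\Psi_H^-\), which is a contradiction. So no \(X_K\) occurs, and the relation is trivial.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}{\rm(1)}.}
Let \(R^\sigma\) be the \(A\)-algebra generated by the Hurwitz coefficients of \(\sigma\). It is a graded subring of \(R\). We show by induction on \(d\) that \(Q=R_d/R^\sigma_d\) vanishes, where the suffix denotes the part of weight \(d\).

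By the induction hypothesis, every product of weight \(d\) of generators and \(\mu_j\)'s, other than a single generator, lies in \(R^\sigma\). So \(Q\) is spanned by the generators \(\gamma\) of weight \(d\). It is a finite \(2\)-group, because a power of \(2\) times \(\gamma\) lies in \(A\).

Each Hurwitz coefficient \(c\) of \(\sigma\) of weight \(d\) gives the relation \(\sum_\gamma\pi_\gamma(c)\,\gamma=0\) in \(Q/2Q\). By Lemma \ref{indep}, the vectors \((\pi_\gamma(c))_\gamma\) span the whole \(\mathbb{F}_2\)-space indexed by these \(\gamma\). Hence \(Q=2Q\), and so \(Q=0\). \qed

\begin{example}
For the \((4,5)\)-curve we have \(\rho\cup H=(11,7,6,3,2,1)\). Splitting the part \(2\) gives a term of \(X_H=\Psi_H^+\). Thus the coefficient of \(\frac{{u_1}^3}{3!}u_3u_6u_7u_{11}\) in \(\sigma(u)\) contains an odd multiple of \(\mu_1\mu_3\mu_{11}/4\).
\end{example}

\end{document}
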